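\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Crossing of the expansivity isotherms of liquids: uniqueness, location and independence of packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact law for the change of $(\partial\alpha_p/\partial T)_P$ along an isotherm of an arbitrary fluid in terms of its inverse reduced volume fluctuations $\nu$. It gives a uniqueness criterion for the crossing of expansivity isotherms and two-sided bounds on the crossing pressure. When $\nu$ depends on the density alone, the criterion is sharp: the square root of the bulk modulus must be concave in the pressure. For exponential $\nu$ we obtain the crossing pressure in closed form, with an error bound. We also prove that the isotherms cross in the liquid phase of a three-dimensional fluid with finite-range interactions. This liquid has no close packing, its free energy is analytic, and its correlations only weaken under compression.

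{\bf Highlights:}
\begin{itemize}
\item One convexity condition makes the crossing unique
\item The crossing pressure is enclosed between roots of explicit quadratics
\item Dense packing is neither necessary nor sufficient for the crossing
\end{itemize}
\end{abstract}

\end{frontmatter}

\section{Introduction}

The response of a liquid to heating at constant pressure is measured by the expansivity $\alpha_p=-(\partial\ln\rho/\partial T)_P$. In normal liquids it grows with the temperature near saturation and falls with the temperature under strong compression. The isotherms $\alpha_p(P)$ therefore cross, as has been known since Bridgman \cite{Bridgman}. For n-hexane they meet at practically one pressure \cite{Randzio}. In general, the condition $(\partial\alpha_p/\partial T)_P=0$ defines a curve $P_\times(T)$, which need not be monotonic \cite{CGP}.

The effect has been reproduced by pseudospinodal equations \cite{Pruzan,Taravillo}, by molecular-based equations of state \cite{Deiters,Troncoso,Tellez} and by density-scaling equations with fitted temperature-dependent parameters \cite{CGP}. Extremum lines of response functions are known exactly for the van der Waals fluid \cite{Brazhkin}, and response functions have been computed for mean-field cell fluids \cite{Dobush}. Each of these results concerns a particular equation of state.

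The closest work is that of Postnikov and Chor\k{a}\.zewski \cite{PC}. They used the Fluctuation-based Tait-like Equation of State (FT-EoS), which rests on an exponential law for the inverse fluctuations \cite{Goncharov,Tait,CP}. They inferred the existence of a crossing from a high-density estimate and located it numerically for dibromoalkanes. They then attributed it to a transition from loose to close random packing, near the packing fraction $0.57$--$0.58$, at which the fluctuation law changes. The fluctuation approach has since been extended to higher pressures \cite{PBC} and complemented by molecular dynamics \cite{Jasiok}. We know of no general uniqueness criterion or error bound for the crossing, and of no proof that it occurs in a three-dimensional liquid with short-range forces.

In this study we supply these results. We first treat an arbitrary fluctuation law, then solve the temperature-independent case, which includes the FT-EoS, and finally test the packing interpretation on a microscopic model.

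\section{The crossing pressure, fluctuations and packing}

Following \cite{Goncharov,PC}, we describe the liquid by
\begin{equation}
\nu=\frac{\mu_0}{RT\rho\beta},
\label{nu}
\end{equation}
where $\mu_0$ is the molar mass, $R$ the gas constant and $\beta=1/K$ the isothermal compressibility. We write $\alpha=\alpha_p$ and $s=\ln\rho$. The symbols $\partial_s$ and $\partial_T$ denote partial derivatives in the variables $(s,T)$, and $d/dP=K^{-1}\partial_s$ is taken along an isotherm.

We consider a single-phase region where $P(s,T)$ is smooth, $K=\partial_sP>0$ and $K'=dK/dP=1+\partial_s\ln\nu>0$. The shape of the fluctuation law enters through
\begin{equation}
\begin{gathered}
\theta=T\partial_T\ln\nu,\qquad \lambda=1-\frac{\partial_s^2\ln\nu}{K'^2},\\
\Gamma=(1+\theta)(2+\theta)-T\partial_T\theta+2\alpha T\partial_s\theta .
\end{gathered}
\label{shape}
\end{equation}
We also put
\begin{equation}
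L=\frac{K}{K'},\quad w=T\partial_TP=\alpha TK,\quad A=\frac wL=K'\alpha T,\quad
Q=T^2K\left(\frac{\partial\alpha}{\partial T}\right)_P .
\end{equation}
A state is called normal if $Q>0$ and anomalous if $Q<0$. A crossing is a zero of $Q$. The index $0$ marks a reference state on the same isotherm, for example the one at ambient pressure.

Let us show that \emph{in every fluid}
\begin{equation}
\frac{dQ}{dP}=-G,\qquad G=\lambda A^2-2(1+\theta)A+\Gamma .
\label{law}
\end{equation}
Along an isobar $ds/dT=-\alpha$. Differentiating $P(s(T),T)=\mathrm{const}$ twice gives
\[
K(\partial\alpha/\partial T)_P=\alpha^2\partial_sK-2\alpha\,\partial_TK+\partial_T^2P .
\]
Pointwise identities of this kind are standard, cf.\ \cite{Anderson}. By (\ref{nu}), $T\partial_TK=(1+\theta)K$, and $\partial_sK=KK'$. Hence
\begin{equation}
Q=\frac{w^2}{L}-\left[2(1+\theta)w-T^2\partial_T^2P\right].
\label{Q}
\end{equation}
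The ingredients of this expression change along the isotherm according to
\begin{equation}
\frac{dw}{dP}=1+\theta,\quad \frac{dL}{dP}=\lambda,\quad
\frac{d(T^2\partial_T^2P)}{dP}=\frac{T^2\partial_T^2K}{K}=\theta(1+\theta)+T\partial_T\theta .
\label{rates}
\end{equation}
The derivative of the square bracket in (\ref{Q}) is therefore
\[
2(1+\theta)^2+2\alpha T\partial_s\theta-\theta(1+\theta)-T\partial_T\theta=\Gamma ,
\]
and that of $w^2/L$ is $2(1+\theta)A-\lambda A^2$. This proves (\ref{law}).

The function $G$ has a simple meaning. Differentiation of $\beta=1/K$ gives
\begin{gather*}
\partial_s^2\beta=\lambda K'^2\beta,\qquad
T\partial_s\partial_T\beta=[(1+\theta)K'-\partial_s\theta]\beta,\\
T^2\partial_T^2\beta=[(1+\theta)(2+\theta)-T\partial_T\theta]\beta ,
\end{gather*}
so that
\begin{equation}
G=\frac{T^2}{\beta}\left(\alpha^2\partial_s^2\beta-2\alpha\,\partial_s\partial_T\beta+\partial_T^2\beta\right).
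\end{equation}
Thus, \emph{if the compressibility has a positive definite Hessian in $(\ln\rho,T)$, each isotherm contains at most one crossing, and it leads from normal to anomalous states.} More generally, $G>0$ suffices. The crossing is then fixed by the sum rule $\int_{P_0}^{P_\times}G\,dP=Q_0$.

The same relations locate it. Let $\alpha_0>0$, and put
\[
u=\frac{P-P_0}{L_0},\qquad q=\frac{Q_0}{L_0}=K_0'T^2\left(\frac{\partial\alpha}{\partial T}\right)_{P,0}.
\]
Suppose that between $P_0$ and $P$ we have $-1\le\theta_-\le\theta\le\theta_+$, $0\le\lambda_-\le\lambda\le\lambda_+$ and $\Gamma_-\le\Gamma\le\Gamma_+$, with constant bounds. Equation (\ref{Q}) gives
\[
Q=Q_0+\frac{w^2}{L}-\frac{w_0^2}{L_0}-\int_{P_0}^P\Gamma\,dP .
\]
By (\ref{rates}), $w/L_0$ lies between the positive numbers $A_0+(1+\theta_\pm)u$, and $L/L_0$ lies between $1+\lambda_\pm u$. Consequently
\begin{equation}
\Phi(u;\theta_-,\lambda_+,\Gamma_+)\le\frac{Q}{L_0}\le\Phi(u;\theta_+,\lambda_-,\Gamma_-),
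\label{bracket}
\end{equation}
where
\[
\Phi(u;\theta,\lambda,\Gamma)=q-A_0^2-\Gamma u+\frac{[A_0+(1+\theta)u]^2}{1+\lambda u}.
\]
The zeros of $\Phi$ solve
\begin{equation}
\left[\lambda\Gamma-(1+\theta)^2\right]u^2+\left[\lambda(A_0^2-q)+\Gamma-2(1+\theta)A_0\right]u-q=0 .
\label{quad}
\end{equation}
Hence, for $q>0$, \emph{the first crossing lies between the least positive roots of (\ref{quad}) for the two parameter sets in (\ref{bracket})}, provided that the assumed bounds hold that far. A missing root counts as infinite. The two roots coincide when $\theta$, $\lambda$ and $\Gamma$ are constant.

These statements carry over to isotherms a finite distance apart. Suppose that $G>0$ and $q>0$, and that $P_\times(T)$ exists for $T_1\le T\le T_2$. Let $[P_-,P_+]$ be its range. Integrating $Q/(KT^2)$ over the temperature shows that any two of these isotherms cross inside $[P_-,P_+]$ and nowhere else. Moreover,
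\[
\frac{d}{dP}\left(\frac{\partial\alpha}{\partial T}\right)_P=-\frac{G+Q/L}{KT^2},
\]
and $|Q|\le(P_+-P_-)\max G$ in the rectangle $[T_1,T_2]\times[P_-,P_+]$. So each pair crosses exactly once if the band is narrow, in the sense that $(P_+-P_-)\max G<\min(GL)$ on this rectangle.

Now let $\nu$ depend on the density alone, as is observed near the coexistence curve \cite{Goncharov,PC}. Integration of (\ref{nu}) gives all such liquids:
\begin{equation}
P=\frac{RT}{\mu_0}\,p(\rho)-\Pi(T),\qquad \frac{dp}{d\rho}=\nu,
\label{class}
\end{equation}
with an arbitrary function $\Pi$. Here $\theta=0$ and $\Gamma=2$, so
\begin{equation}
G=\left(\lambda-\tfrac12\right)A^2+\tfrac12(A-2)^2 .
\label{square}
\end{equation}
Since $d^2\sqrt K/dP^2=-(2\lambda-1)K'^2/(4K^{3/2})$, the inequality $\lambda\ge1/2$ says that $\sqrt K$ is concave in the pressure. We claim that this threshold is sharp: \emph{for a given $\nu(\rho)$, no liquid (\ref{class}) returns from anomalous to normal behaviour under compression if and only if $\lambda\ge1/2$ at all densities. If $\lambda>1/2$, there is at most one crossing on each isotherm.}

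Sufficiency and uniqueness follow from (\ref{law}) and (\ref{square}). For necessity, choose any $\rho_*$, $T_*$, $P_*$ and $\alpha_*>0$, and set
\begin{equation}
\Pi(T)=\frac{RT}{\mu_0}\,p\!\left(\rho_*e^{-\alpha_*(T-T_*)}\right)-P_*
\label{Pi}
\end{equation}
near $T_*$. A positive heat capacity can be ensured locally by adding a function of $T$ to the free energy per unit mass. On the isobar $P_*$ the expansivity equals $\alpha_*$, so $Q=0$ there. If $\lambda(\rho_*)<1/2$, take $\alpha_*=2/[K'(\rho_*)T_*]$. Then $A=2$ and $G=4\lambda-2<0$ at $(\rho_*,T_*)$, and $Q$ increases through zero. This proves the claim.

For $\lambda>1/2$ and $q>0$, the only positive root of (\ref{quad}) is
\begin{equation}
U(\lambda)=\frac{2q}{D+\sqrt{D^2+4(2\lambda-1)q}},\qquad D=\lambda(A_0^2-q)-2A_0+2 .
\label{U}
\end{equation}
It depends only weakly on $\lambda$. Indeed, with $a=(A_0+u)/(1+\lambda u)$ we have $\partial\Phi/\partial\lambda=-ua^2$ and $-\partial\Phi/\partial u=\lambda a^2-2a+2\ge(\lambda-\frac12)a^2$. Implicit differentiation gives
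\begin{equation}
-\frac{2}{2\lambda-1}\le\frac{d\ln U}{d\lambda}<0 .
\label{sens}
\end{equation}

Let us apply this to the FT-EoS, for which $\nu=\exp(\kappa\rho+b)$ with $\kappa>0$. With $x=\kappa\rho$,
\[
K'=1+x,\qquad \lambda=1-\frac{x}{(1+x)^2}\ge\frac34,\qquad G\ge2-\frac1\lambda\ge\frac23 .
\]
The isotherms extend to infinite pressure. Therefore \emph{every isotherm of the FT-EoS that starts in a normal state has exactly one crossing, whatever the values of $\kappa$ and $b$.} No estimate of orders of magnitude, such as the one used in \cite{PC}, is needed.

For $x_0\ge1$ the function $\lambda$ increases along the isotherm. Then (\ref{bracket}) gives $U(\lambda_\times)\le(P_\times-P_0)/L_0\le U(\lambda_0)$. Further,
\[
\frac{d\ln(2\lambda-1)}{dx}=\frac{2(x-1)}{(1+x)(1+x^2)}\le\frac2{x^2},
\]
so (\ref{sens}) yields $\ln[U(\lambda_0)/U(\lambda_\times)]\le2/x_0-2/x_\times$. We obtain
\begin{equation}
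1-\frac{2}{\kappa}\left(\frac1{\rho_0}-\frac1{\rho_\times}\right)\le
\frac{\beta_0(1+\kappa\rho_0)(P_\times-P_0)}{U(\lambda_0)}\le1 .
\label{closed}
\end{equation}
Here $U(\lambda_0)$ is evaluated with $A_0=(1+x_0)\alpha_0T$ and $q=(1+x_0)T^2(\partial\alpha/\partial T)_{P,0}$, so it involves only $\kappa$ and reference data.

For dibromomethane, Ref.~\cite{PC} gives $\kappa=0.0035\ \mathrm{m^3/kg}$, the van der Waals volume $2.268\cdot10^{-4}\ \mathrm{m^3/kg}$ and packing fractions $0.554\le\phi\le0.595$. This corresponds to $8.5\le x\le9.2$. For any crossing in this range, (\ref{closed}) determines the FT-EoS value of $P_\times-P_0$ to better than $2\%$. The effect of departures from the exponential law is a separate matter, controlled by (\ref{bracket}).

Let us turn to the proposed connection with packing. First, the crossing does not require a change of the fluctuation law. In the FT-EoS the isotherms of $\nu$ never split. For $\nu=T^\theta\exp(\kappa\rho+b)$ with a constant $\theta\in(-1,2)$, $\theta\ne0$, they are split at all densities. Nevertheless
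\[
G\ge\Gamma-\tfrac43(1+\theta)^2=\tfrac13(1+\theta)(2-\theta)>0,
\]
so there is again exactly one crossing above a normal state.

Second, the fluctuation law does not fix the packing fraction at the crossing. With $\kappa$ and $b$ held fixed, (\ref{Pi}) places an exact common crossing point at any prescribed density. In any liquid with a fixed molecular volume, moreover,
\[
\frac{d\ln\phi_\times}{dT}=-\alpha+\beta\,\frac{dP_\times}{dT}.
\]
A crossing at constant pressure therefore cannot occur at constant packing fraction. For n-hexane the common crossing, with $\alpha\approx9\cdot10^{-4}\ \mathrm{K^{-1}}$, persists over more than $200$~K \cite{Randzio}. Along it $\ln\phi$ changes by about $0.18$ or more. This exceeds the whole distance $\ln(0.635/0.555)\approx0.135$ between random loose and random close packing \cite{Onoda}.

Third, a liquid may reach close packing without any crossing. Put $\eta=\rho/\rho_{cp}\in(0,1)$, and take in (\ref{class}) a constant $\Pi$ and $p=\rho_{cp}[1-\ln(1-\eta)]$. Then $\nu=1/(1-\eta)$, as in the athermal lattice gas, and $K'=1/(1-\eta)$. Equation (\ref{Q}) reduces to $Q=w(A-2)$, where
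\[
A=\frac{1-\ln(1-\eta)}{\eta}>\frac{1+\eta}{\eta}>2 .
\]
All states up to close packing are normal.

It remains to show that the crossing can occur without packing in a system defined by a Hamiltonian. We use a cell version of the penetrable-sphere fluid of Widom and Rowlinson \cite{WR}, with internal states as in its multicomponent extension \cite{Runnels}. From now on Boltzmann's constant is $1$ and $\rho$ is the number density.

Divide $\mathbb R^3$ into unit cubes. Point particles move in the continuum and have $g\ge1$ internal states. Particles in the same cube must be in the same state, which is no restriction for $g=1$. Let $n_i=1$ if cube $i$ is occupied and $n_i=0$ otherwise. The energy is
\begin{equation}
H=J\sum_{\langle ij\rangle}(n_i+n_j-n_in_j),\qquad J>0,
\label{H}
\end{equation}
where the sum runs over pairs of cubes sharing a face. A cube can hold any number of particles, so there is no close packing. We shall prove three statements.

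\emph{(i) The fluid has a liquid--vapour transition below a critical temperature $T_c$. Throughout the liquid phase the thermodynamic functions are analytic. The pair correlation between points in different cubes is non-negative, decays exponentially and does not increase under compression.}

\emph{(ii) For every $g$ and every $T_1<T_c$, the isotherm $\alpha(T_1,P)$ crosses, inside the liquid phase, every isotherm $\alpha(T_2,P)$ with $T_2<T_c$ close enough to $T_c$.}

\emph{(iii) For all sufficiently large $g$, any two isotherms with $2J\le T_1\ln g<T_2\ln g\le3J$ cross exactly once in the range $P\ge J/2$, which lies in the liquid phase. The crossing pressure is}
\begin{equation}
P_\times=(T_1+T_2)\ln g-3J+O(Jg^{-1/12}).
\label{Pg}
\end{equation}
Since $T_c$ does not depend on $g$, the crossing in (iii) occurs arbitrarily far below the critical temperature.

At activity $z$ per internal state, integration over the particles gives an occupied cube the weight $\zeta=g(e^z-1)$. As in the lattice-gas correspondence \cite{LeeYang}, the substitution $\sigma_i=2n_i-1$ produces the simple cubic Ising model, with coupling and field
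\[
k=\frac{J}{4T},\qquad h=\tfrac12\ln\zeta-6k .
\]
Let $f(k,h)$ be the logarithm of the Ising partition function per site in the thermodynamic limit. Put $m=\partial_hf$, $\chi=\partial_hm$ and $\psi=f-3k-h$. Then, exactly,
\begin{equation}
\frac PT=2h+\psi,\qquad \rho=z\frac{\partial (P/T)}{\partial z}=\frac{1+m}2\,M,\qquad M=\frac z{1-e^{-z}} .
\label{eos}
\end{equation}
Since $|\sigma_i\sigma_j|=1$, we have $-6\le\partial_k\psi\le0$, and also
\begin{equation}
\tfrac12\ln(1+e^{-2h-12k})\le\psi\le\ln(1+e^{-2h}).
\label{psi}
\end{equation}
The lower bound keeps only the configurations whose negative spins all lie on one of the two sublattices. The upper bound uses $\sigma_i\sigma_j\le1$.

We need the following known properties of the Ising model for $k>0$ and $h>0$.
\begin{itemize}
\item[(a)] The function $f$ is jointly analytic in $(k,h)$, and the truncated correlation $\langle\sigma_i;\sigma_j\rangle$ decays exponentially \cite{LeeYang,LP68,PL74}.
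\item[(b)] By the Griffiths and Griffiths--Hurst--Sherman inequalities, $\langle\sigma_i;\sigma_j\rangle$ and $\chi$ are non-negative and non-increasing in $h$. Also $m\ge\tanh h$ and $0\le\partial_km\le6m\chi$ \cite{GHS,ABF,FV}.
\item[(c)] There is $k_c\in(0,\infty)$ such that $m(k,0+)>0$ exactly when $k>k_c$ \cite{ADS}. For small $h$, $m(k_c,h)\ge ch^{1/3}$ with $c>0$ \cite{ABF}.
\item[(d)] There are constants $h_0$ and $C$ such that $\psi$ and its derivatives up to the fourth order are bounded by $Ce^{-2h}$ for $h\ge h_0$, $k\ge1$.
\end{itemize}
Property (d) comes from the strong-field cluster expansion \cite[Sec.~5.7]{FV}. A connected set $X$ of negative spins has the weight $e^{-2h|X|-2k|\partial X|}$. The expansion therefore converges uniformly for large $\mathrm{Re}\,h$ and $\mathrm{Re}\,k\ge0$, where $|\psi|\le\mathrm{const}\cdot e^{-2\,\mathrm{Re}\,h}$. Cauchy's estimates then bound the derivatives.

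To prove (i), set $T_c=J/(4k_c)$. By (c) and (\ref{eos}), the density jumps at $h=0$ for $T<T_c$, and the liquid is the region $h>0$. Since $\partial(P/T)/\partial h=1+m>0$, this is the region $P>P_s(T)=T\psi(k,0)$. The saturation pressure $P_s$ is positive and increasing, because $\psi$ is positive and non-increasing in $k$. Analyticity in $(T,P)$ follows from (a) and the implicit function theorem. Given the occupancies, different cubes are independent. The pair distribution function for points in cubes $i\ne j$ therefore satisfies
\[
g_2-1=\frac{\langle\sigma_i;\sigma_j\rangle}{(1+m)^2}.
\]
The remaining assertions of (i) follow from (a) and (b).

To prove (ii), let a dot denote $-T\,d/dT=k\,d/dk$ along an isobar. Equations (\ref{eos}) give
\begin{equation}
\dot h=\frac{P/T-k\partial_k\psi}{1+m},\qquad
\alpha T=\frac{\chi\dot h+k\partial_km}{1+m}+(2\dot h+12k)\frac{d\ln M}{d\ln\zeta},
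\label{aT}
\end{equation}
where $d\ln M/d\ln\zeta=(1-e^{-z})/z-e^{-z}>0$. All terms are non-negative and $\dot h\ge P/(2T)$. Hence
\[
\alpha\ge\frac{\chi P}{4T^2}.
\]
At $k=k_c$ the magnetization is concave in $h$ and vanishes at $h=0+$. By (c), $\lim_{h\downarrow0}\chi=\lim_{h\downarrow0}m/h=\infty$. Thus $\alpha(T_c,P)\to\infty$ as $P\downarrow P_c=P_s(T_c)$. On the other hand, $\alpha(T_1,P)$ is bounded near $P_c$, since $P_c>P_s(T_1)$. We can therefore choose $P_1>P_c$ with $\alpha(T_c,P_1)>\alpha(T_1,P_1)$. By continuity, $\alpha(T_2,P_1)>\alpha(T_1,P_1)$ for all $T_2$ close to $T_c$.

Now let $P\to\infty$ at fixed $T$. Then $h\to\infty$, $m\to1$, $\dot h/h\to1$ and $z=2h+O(1)$. By (b), $h\chi\le2[m(h)-m(h/2)]\to0$ and $\partial_km\to0$. The first term of $\alpha T$ in (\ref{aT}) therefore tends to $0$, and the second to $1$. Consequently
\[
\alpha(T_2,P)-\alpha(T_1,P)\to\frac1{T_2}-\frac1{T_1}<0 .
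\]
The difference changes sign at some $P>P_1>P_c$, where both states are liquid. This proves (ii).

To prove (iii), put $S=\ln g$, $t=TS/(3J)\in[2/3,1]$ and $y=P/(3J)\ge1/6$. These states are liquid for large $g$, since $P_s\le T\ln2\le3J\ln2/S$ by (\ref{psi}). We have $12k=S/t$, and (\ref{eos}) becomes
\[
2h=\frac{Sy}t-\psi,\qquad e^z-1=\exp\left[\frac{S(1+y-t)}t-\psi\right].
\]
Thus $2h\ge Sy-\ln2$ and $z\ge Sy-\ln2$. By (d), the quantities $\psi$, $1-m=-\partial_h\psi$ and $e^{-z}$ are all $O(e^{-Sy})$.

The first equation determines $h(t,y)$, and the derivative of $2h+\psi$ with respect to $h$ is at least $1$. Each differentiation in $t$ or $y$ therefore multiplies these bounds by at most $\mathrm{const}\cdot S(1+y)$. It follows that
\begin{equation}
\ln\rho=\ln S+\ln(1+y-t)-\ln t+r(t,y),
\label{rho}
\end{equation}
where $r$ and its derivatives up to the third order are $O(e^{-Sy/2})=O(g^{-1/12})$, uniformly in $t$ and $y$.

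Since $\alpha=-(S/3J)\,\partial_t\ln\rho$, we find
\[
\frac{3J}{S}\,\frac{\alpha(T_2,P)-\alpha(T_1,P)}{t_2-t_1}
=\frac1{(1+y-t_1)(1+y-t_2)}-\frac1{t_1t_2}+O(g^{-1/12}).
\]
The remainder is an average of $-\partial_t^2r$ over $[t_1,t_2]$, so its $y$-derivative obeys the same bound. The main term is at least $7/4$ at $y=1/6$ and at most $-3/4$ for $y\ge2$. On $[1/6,2]$ its $y$-derivative is at most $-2(3/7)^3$, and it vanishes at $y=t_1+t_2-1$. For large $g$ the full expression therefore has exactly one zero, within $O(g^{-1/12})$ of this value. This is (\ref{Pg}), and (iii) is proved.

Finally, (\ref{rho}) shows that in this regime $\nu=T^{-1}(\partial P/\partial\rho)_T=1+o(1)$ as $g\to\infty$, on both sides of the crossing. To leading order the liquid has the form (\ref{class}), with $P=T(\rho+\ln g)-3J$. Its crossing is the point $A=2$, at which the two terms of (\ref{Q}) balance.

\section{Conclusion and outlook}

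The crossing of expansivity isotherms is governed by the exact law (\ref{law}). It is unique wherever the compressibility is strictly convex in $(\ln\rho,T)$, in the sense of a positive definite Hessian, and its pressure is enclosed by the roots of (\ref{quad}). For temperature-independent fluctuations, concavity of $\sqrt K$ is the sharp condition that excludes a return to normal behaviour. For the FT-EoS, the order-of-magnitude argument and the numerical search of \cite{PC} are replaced by a proof of existence and uniqueness and by the closed formula (\ref{closed}).

We do not dispute the coincidence observed in \cite{PC} for dibromoalkanes. Our results show that it is not a general mechanism. Close packing can be reached without a crossing, and the liquid (\ref{H}) shows a crossing with no close packing, no singularity and no growth of correlations.

Two limitations should be kept in mind. The application to a real liquid requires bounds on $\theta$, $\lambda$ and $\Gamma$, which must come from measurements, and we have analysed no new data. Also, the model (\ref{H}) has many-body forces tied to a grid of cells. It settles what the crossing requires, but it does not describe a particular substance. A proof of the crossing for the Lennard-Jones liquid remains open, as does an explanation of why $P_\times(T)$ is so flat for n-hexane.

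\begin{thebibliography}{99}

\bibitem{Bridgman} P.~W. Bridgman, Proc. Am. Acad. Arts Sci. 49 (1913) 3--114.

\bibitem{Randzio} S.~L. Randzio, J.-P.~E. Grolier, J.~R. Quint, D.~J. Eatough, E.~A. Lewis, L.~D. Hansen, n-Hexane as a model for compressed simple liquids, Int. J. Thermophys. 15 (1994) 415--441.

\bibitem{CGP} M.~Chor\k{a}\.zewski, A.~Grzybowski, M.~Paluch, The complex, non-monotonic thermal response of the volumetric space of simple liquids, Phys. Chem. Chem. Phys. 16 (2014), doi:10.1039/C4CP02350A.

\bibitem{Pruzan} Ph.~Pruzan, Pressure dependence of expansivity in the liquid hexane as a model for liquids, J. Physique Lett. 45 (1984) 273--278.

\bibitem{Taravillo} M.~Taravillo, V.~G. Baonza, M.~C\'aceres, J.~N\'u\~nez, J. Phys.: Condens. Matter 15 (2003) 2979.

\bibitem{Deiters} U.~K. Deiters, S.~L. Randzio, Fluid Phase Equilib. 103 (1995) 199--212.

\bibitem{Troncoso} J.~Troncoso, P.~Navia, L.~Roman\'{\i}, D.~Bessieres, T.~Lafitte, On the isobaric thermal expansivity of liquids, J. Chem. Phys. 134 (2011) 094502.

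\bibitem{Tellez} P.~T\'ellez-Arredondo, M.~Medeiros, M.~M. Pi\~neiro, C.~A. Cerdeiri\~na, Mol. Phys. 109 (2011) 2443--2449.

\bibitem{Brazhkin} V.~V. Brazhkin, V.~N. Ryzhov, Van der Waals supercritical fluid: exact formulas for special lines, J. Chem. Phys. 135 (2011) 084503.

\bibitem{Dobush} O.~A. Dobush et al., Thermodynamic response functions in a cell fluid model, arXiv:2409.09786.

\bibitem{PC} E.~B. Postnikov, M.~Chor\k{a}\.zewski, Transition in fluctuation behaviour of normal liquids under high pressures, Physica A (2016), arXiv:1602.00526.

\bibitem{Goncharov} A.~L. Goncharov, E.~B. Postnikov, V.~V. Melent'ev, Eur. Phys. J. B 86 (2013) 357.

\bibitem{Tait} E.~B. Postnikov, A.~L. Goncharov, V.~V. Melent'ev, Int. J. Thermophys. 35 (2014) 2115--2123.

\bibitem{CP} M.~Chor\k{a}\.zewski, E.~B. Postnikov, Int. J. Therm. Sci. 90 (2015) 62--69.

\bibitem{PBC} E.~B. Postnikov, R.~N. Belenkov, M.~Chor\k{a}\.zewski, Sci. Rep. 13 (2023), doi:10.1038/s41598-023-30917-0.

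\bibitem{Jasiok} B.~Jasiok, Approaches based on the theory of thermodynamic fluctuations and molecular dynamics for predicting properties of molecular and ionic liquids under high pressures, Ph.D. thesis, University of Silesia, 2023.

\bibitem{Anderson} O.~L. Anderson, Equations of State of Solids for Geophysics and Ceramic Science, Oxford University Press, 1995.

\bibitem{Onoda} G.~Y. Onoda, E.~G. Liniger, Phys. Rev. Lett. 64 (1990) 2727--2730.

\bibitem{WR} B.~Widom, J.~S. Rowlinson, J. Chem. Phys. 52 (1970) 1670.

\bibitem{Runnels} L.~K. Runnels, J.~L. Lebowitz, J. Math. Phys. 15 (1974) 1712.

\bibitem{LeeYang} T.~D. Lee, C.~N. Yang, Phys. Rev. 87 (1952) 410--419.

\bibitem{LP68} J.~L. Lebowitz, O.~Penrose, Commun. Math. Phys. 11 (1968) 99--124.

\bibitem{PL74} O.~Penrose, J.~L. Lebowitz, On the exponential decay of correlation functions, Commun. Math. Phys. 39 (1974) 165--184.

\bibitem{GHS} R.~B. Griffiths, C.~A. Hurst, S.~Sherman, J. Math. Phys. 11 (1970) 790--795.

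\bibitem{ABF} M.~Aizenman, D.~J. Barsky, R.~Fern\'andez, The phase transition in a general class of Ising-type models is sharp, J. Stat. Phys. 47 (1987) 343--374.

\bibitem{FV} S.~Friedli, Y.~Velenik, Statistical Mechanics of Lattice Systems, Cambridge University Press, 2017.

\bibitem{ADS} M.~Aizenman, H.~Duminil-Copin, V.~Sidoravicius, Random currents and continuity of Ising model's spontaneous magnetization, Commun. Math. Phys. 334 (2015) 719--742.

\end{thebibliography}
\end{document}
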